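\documentclass[12pt,letterpaper]{article}
\usepackage[margin=35mm]{geometry}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\begin{document}

\title{The remaining case of Lih's conjecture on the Sperner property}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Let $\cF$ be a family of $t$-element subsets of $\{1,\ldots,n\}$, and let $U(\cF)$ be the poset of all subsets that contain a member of $\cF$. Lih conjectured in 1980 that $U(\cF)$ always has the Sperner property, that is, that it has no antichain larger than its largest level. This is known to be true for $t=1$ (Lih) and $t=2$ (Horrocks), and false for $t \geq 4$. We settle the remaining case by showing that it is true for $t=3$, for every $n$.

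In fact we show that if every member of $\cF$ has at most three elements then $U(\cF)$ is strongly Sperner: for each $j$, no union of $j$ antichains is larger than the union of the $j$ largest levels. We also show that for $t=3$ the level sizes of $U(\cF)$ form a log-concave sequence, extending a theorem of Horrocks for $t=2$.
\end{abstract}

\section{Introduction}

Write $\cB_n$ for the collection of all subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion. For a non-empty family $\cF \subseteq \cB_n$, the {\em filter generated by} $\cF$ is
$$
U(\cF)=\{S \subseteq [n] : F \subseteq S \mbox{ for some } F \in \cF\}.
$$
If we view $\cF$ as a hypergraph, then $U(\cF)$ consists of the vertex sets that are not independent. The $k$th {\em level} of $U(\cF)$ consists of its members of size $k$, and we write $u_k$ for the number of these. This note is concerned with the antichains of $U(\cF)$ and with the shape of the sequence $(u_k)$.

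A poset divided into levels has the {\em Sperner property} if none of its antichains is larger than its largest level. It is {\em strongly Sperner} if, for every $j \geq 1$, no subset without a chain of $j+1$ elements is larger than the union of the $j$ largest levels. For $\cB_n$ itself these properties were established by Sperner \cite{Sperner} and Erd\H{o}s \cite{Erdos} respectively; see \cite{Engel} for the theory that has grown out of their results.

Lih \cite{Lih} showed that the subsets of $[n]$ that meet a fixed set have the Sperner property. These subsets form a filter generated by singletons, and he proposed the following generalization.
\begin{conj}[Lih] \label{conj-Lih}
If all members of $\cF$ have the same size $t$, then $U(\cF)$ has the Sperner property.
\end{conj}
For $t=1$ much more is true: Griggs \cite{Griggs} showed that in this case $U(\cF)$ has the LYM (or normalized matching) property and a nested chain decomposition. For large $t$, on the other hand, counterexamples were soon found, and the conjecture is known to fail for $t \geq 4$ (see Zha \cite{Zha} and the account in \cite{Horrocks-Lih}). Horrocks \cite{Horrocks-Lih} proved it for $t=2$ in 1999. As far as we know, the case $t=3$ has remained open.

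One source of difficulty is that the LYM property is lost as soon as $t=2$. Suppose that $n \geq 5$ and that $\cF$ is the graph consisting of all edges at the vertex $1$ together with the edge $\{2,3\}$. The edges at $1$ make up a proportion $(n-1)/n$ of the second level, while the triples lying above them make up the strictly smaller proportion $\binom{n-1}{2}/\left(\binom{n-1}{2}+n-3\right)$ of the third.

Our main result settles the case $t=3$. It gives a stronger conclusion than was conjectured, and it allows generators of different sizes.
\begin{thm} \label{thm-main}
If every member of $\cF \subseteq \cB_n$ has at most three elements, then $U(\cF)$ is strongly Sperner. In particular, Conjecture \ref{conj-Lih} is true for $t=3$.
\end{thm}
The strong Sperner property appears to be new even when $\cF$ is a graph. By taking complements we can restate the theorem in terms of simplicial complexes.
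\begin{cor}
If a simplicial complex has $n$ vertices and each of its facets has at least $n-3$ vertices, then its face poset is strongly Sperner. In particular this holds for the boundary complex of every simplicial $d$-polytope with at most $d+3$ vertices.
\end{cor}

We can now say exactly when Lih's conjecture holds. The failure for $t \geq 4$ is not new, but we include examples so that every pair $(n,t)$ is covered.
\begin{cor} \label{cor-classification}
Fix $1 \leq t \leq n$. The filter $U(\cF)$ has the Sperner property for every family $\cF$ of $t$-subsets of $[n]$ if and only if $t \leq 3$ or $t \geq n-1$.
\end{cor}

\begin{proof}
The case $t \leq 3$ is given by Theorem \ref{thm-main}. If $t \geq n-1$ then every member of $U(\cF)$ other than $[n]$ has size $n-1$, and there is nothing to prove. Adding one new point to the ground set and to every generator does not change the poset, so it remains to give a counterexample with $t=4$ for each $n \geq 6$.

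For $n=6$, let $\cF$ consist of the complements of the edges of the disjoint union of $K_4$ and $K_2$. The levels have sizes $7$, $6$ and $1$. The complements of the six edges of $K_4$ and of the two vertices of $K_2$ form an antichain of size $8$.

For $n \geq 7$, set $k=\lceil n/2 \rceil \geq 4$. Choose disjoint sets $Y, Z \subseteq [n]$ with $|Z|=4$, and with $|Y|=1$ if $n$ is odd and $|Y|=2$ if $n$ is even. Let $\cF$ consist of $Z$ and all $4$-sets that meet $Y$. For $r \geq 4$ we have $u_r=\alpha_r+\beta_r$, where
$$
\alpha_r=\sum_{i=1}^{|Y|}\binom{n-i}{r-1} \quad \mbox{and} \quad \beta_r=\binom{2k-6}{r-4}
$$
count, respectively, the $r$-sets that meet $Y$ and the $r$-sets that avoid $Y$ and contain $Z$. The maximum of $\alpha_r$ is attained only at $r=k$, and that of $\beta_r$ only at $r=k+1$. The sets counted by $\alpha_k$ and by $\beta_{k+1}$ together form an antichain, which is therefore larger than every level.
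\end{proof}

We obtain Theorem \ref{thm-main} from a statement about single antichains in a larger poset. A {\em product of chains} is a poset
$$
M=\{x \in {\mathbb Z}^s : 0 \leq x_i \leq m_i \mbox{ for all } i\},
$$
ordered coordinatewise, where $s \geq 0$ and $m_1,\ldots,m_s$ are positive integers. The {\em rank} of $x \in M$ is $|x|=\sum_i x_i$. We divide $U(\cF) \times M$ into levels by giving $(S,x)$ the rank $|S|+|x|$. The next result is proved in Section \ref{sec-product}.
\begin{thm} \label{thm-product}
If every member of $\cF \subseteq \cB_n$ has at most three elements, and $M$ is a product of chains, then $U(\cF) \times M$ has the Sperner property.
\end{thm}
Theorem \ref{thm-main} follows by a device of Saks \cite{Saks}. Suppose that $\cK \subseteq U(\cF)$ has no chain of $j+1$ sets. For $S \in \cK$, let $d(S)+1$ be the largest number of sets in a chain of $\cK$ whose smallest member is $S$. If $S \subsetneq S'$ are in $\cK$ then $d(S)>d(S')$, so the pairs $(S,d(S))$ form an antichain in $U(\cF) \times \{0,\ldots,j-1\}$. Each level of this product has size $u_r+u_{r-1}+\cdots+u_{r-j+1}$ for some $r$. By Theorem \ref{thm-product}, $|\cK|$ is at most one of these sums, as required.

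The proof of Theorem \ref{thm-product} is short. Sperner's original argument moves a largest antichain into two adjacent levels. If its lower part has an upper shadow at least as large as itself, then we can move everything into the upper level. If not, then the lower part is big enough to force every piece of the upper part to have a large lower shadow, and we can move everything into the lower level. To prove this last assertion we combine two classical tools, the compression theorem of Clements and Lindstr\"om \cite{ClementsLindstrom} and the bracketing description, due to Greene and Kleitman \cite{GreeneKleitman}, of the chain decomposition of de Bruijn, Tengbergen and Kruyswijk \cite{deBruijn}. Bracketing was also used by Griggs \cite{Griggs} in the case $t=1$.

\medskip

We turn now to the level sizes. When $t$ is unrestricted, the sequence $(u_k)$ need not even be unimodal, since there are simplicial polytopes with non-unimodal face numbers \cite{Bjorner}. When $\cF$ is a graph, Horrocks \cite{Horrocks-logconcave} showed that it is {\em log-concave}, meaning that $u_k^2 \geq u_{k-1}u_{k+1}$ for all $k$; Xie and Xu \cite{XieXu} have recently sharpened this for some classes of graphs. In Section \ref{sec-logconcave} we extend Horrocks's theorem to hypergraphs.
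\begin{thm} \label{thm-logconcave}
Let $\cF$ be a non-empty family of $t$-subsets of $[n]$. If $t<k<n$ and $k+1 \geq (t+1)^2/4$, then
$$
u_k^2 \geq \left(1+\frac{1}{n-k}\right)u_{k-1}u_{k+1}.
$$
\end{thm}
For $t \leq 3$ the condition $k+1 \geq (t+1)^2/4$ follows from $k>t$. For general $t$ we may combine the theorem with the inequality $u_k \leq u_{k+1}$, which holds in every filter when $k<n/2$.
\begin{cor}
Let $\cF$ be a non-empty family of $t$-subsets of $[n]$. The sequence $(u_k)_{k=t}^n$ is log-concave if $t \leq 3$, and it is unimodal if $n \geq (t+1)^2/2-4$.
\end{cor}

\medskip

Two strengthenings of Theorem \ref{thm-main} suggest themselves. Griggs's nested chain decomposition is a partition into chains with the property that a chain meeting some level also meets every other level that is at least as large.
\begin{question}
Does $U(\cF)$ have a nested chain decomposition when $t=2$ or $t=3$?
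\end{question}
In Theorem \ref{thm-product} the generators involve only factors that are two-element chains, and our proof makes use of this.
\begin{question}
Does every filter in a product of chains that is generated by elements of rank at most three have the Sperner property?
\end{question}

\section{Proof of Theorem \ref{thm-product}} \label{sec-product}

We begin with some notation. Let $M$ be a product of chains with parameters $m_1,\ldots,m_s$. The {\em rank} of $M$ is $\sum_i m_i$, and $M_r$ denotes the set of elements of rank $r$ (which is empty if $r$ is out of range). For $X \subseteq M_r$, the {\em lower shadow} $\partial X$ is the set of elements of $M_{r-1}$ lying below some element of $X$, and the {\em upper shadow} $\nabla X$ is the set of elements of $M_{r+1}$ lying above some element of $X$. The {\em complement} of $x$ is $\bar{x}=(m_1-x_1,\ldots,m_s-x_s)$. Complementation reverses the order, and so exchanges the two kinds of shadow. We regard $\cB_n$ as the product of $n$ two-element chains.

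To each $x \in M$ we associate the binary word
$$
w(x)=1^{x_1}0^{m_1-x_1}\,1^{x_2}0^{m_2-x_2} \cdots 1^{x_s}0^{m_s-x_s},
$$
which is made up of $s$ {\em blocks}. The {\em height} of a word is its number of ones minus its number of zeros. So if $M$ has rank $N$, then $w(x)$ has height $2|x|-N$. We call $x$ {\em terminal} if no prefix of $w(x)$, including the empty one, has greater height than $w(x)$ itself. Equivalently, every suffix of $w(x)$ has at least as many ones as zeros.

The terminal elements are the tops of the chains in the Greene--Kleitman decomposition \cite{GreeneKleitman}. We need only the following consequence of that construction, whose proof we recall.
\begin{lem} \label{lem-terminal}
Let $X \subseteq M_r$. If $|\nabla X|<|X|$, then $X$ contains a terminal element. If $|\partial X|<|X|$, then $X$ contains an element whose complement is terminal.
\end{lem}

\begin{proof}
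Suppose that $x$ is not terminal. Let $H$ be the greatest height of a prefix of $w(x)$, and let $j$ be the length of the longest prefix of height $H$. This prefix is not the whole word. Letter $j+1$ is a zero and, if $j \geq 1$, letter $j$ is a one. So letter $j+1$ is the first zero in its block, and changing it to a one produces the word of an element $x'>x$ of rank $|x|+1$.

In $w(x')$ the prefixes of length at most $j$ have height at most $H$, the prefix of length $j+1$ has height $H+1$, and the longer prefixes have height at most $(H-1)+2$. Hence $j+1$ is the length of the shortest prefix of greatest height in $w(x')$, and $x$ can be recovered from $x'$. If $X$ has no terminal element, then $x \mapsto x'$ is therefore an injection from $X$ to $\nabla X$. This proves the first statement, and the second follows by taking complements.
\end{proof}

Since the empty prefix has height $0$, a terminal element has rank at least $N/2$. So for $X \subseteq M_r$ we have
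\begin{equation} \label{eq-expand}
|\nabla X| \geq |X| \mbox{ if } 2r<N, \qquad |\partial X| \geq |X| \mbox{ if } 2r>N.
\end{equation}

Next we recall the compression theorem. For distinct $x,y \in M$, not necessarily of the same rank, write $x \prec y$ if $x_i<y_i$ at the first index $i$ where they differ. For $X \subseteq M_r$, let $\first(X)$ and $\last(X)$ consist of the first $|X|$ and the last $|X|$ elements of $M_r$, respectively, in the order $\prec$. Clements and Lindstr\"om \cite{ClementsLindstrom} showed that if $m_1 \leq \cdots \leq m_s$, then for every $X \subseteq M_r$
\begin{equation} \label{eq-CL}
\partial \first(X) \subseteq \first(\partial X) \quad \mbox{and} \quad \nabla \last(X) \subseteq \last(\nabla X).
\end{equation}
(The second inclusion is obtained from the first by complementation, which reverses $\prec$.)

\medskip

The following lemma is the heart of the proof. It says that two sets near the middle, each of which fails to expand in the direction of the other, must contain a comparable pair.
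\begin{lem} \label{lem-key}
Let $0 \leq t \leq 3$, let $M$ be a product of chains, and let $P=M \times \cB_t$. Let $N$ be the rank of $P$, and set $k=\lceil N/2 \rceil$. Suppose that $B \subseteq P_k$ and $A \subseteq M_{k+1-t}$ satisfy
$$
|\nabla B|<|B| \quad \mbox{and} \quad |\partial A|<|A|,
$$
where the first shadow is taken in $P$ and the second in $M$. Then there are $(b,T) \in B$ and $a \in A$ with $b \leq a$.
\end{lem}

\begin{proof}
Order the coordinates of $M$ so that $m_1 \leq \cdots \leq m_s$, and in $P$ place the $t$ coordinates of $\cB_t$ after them. For $X \subseteq P$ and $T \subseteq [t]$, write $X_T=\{x \in M : (x,T) \in X\}$. Note that $B_T \subseteq M_{k-|T|}$. Suppose that the conclusion fails. Then
\begin{equation} \label{eq-disjoint}
B_T \cap A=\emptyset \mbox{ if } |T|=t-1, \qquad B_T \cap \partial A=\emptyset \mbox{ if } |T|=t.
\end{equation}

We first compress the two sets in opposite directions. Let $A^*=\first(A)$, and define $B^* \subseteq P_k$ by $B^*_T=\last(B_T)$ for every $T \subseteq [t]$. By (\ref{eq-CL}) we have $|\partial A^*| \leq |\partial A|<|A^*|$. Also
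$$
(\nabla B)_T=\nabla (B_T) \cup \bigcup_{i \in T} B_{T \setminus \{i\}},
$$
and the same formula holds for $B^*$. By (\ref{eq-CL}), each of the sets $\nabla (B^*_T)$ and $B^*_{T \setminus \{i\}}$ is contained in $\last((\nabla B)_T)$. Hence $|(\nabla B^*)_T| \leq |(\nabla B)_T|$, and summing over $T$ gives $|\nabla B^*|<|B^*|$.

If $X$ and $X'$ are disjoint subsets of one level, then so are $\first(X)$ and $\last(X')$. Since $\partial A^* \subseteq \first(\partial A)$, it follows from (\ref{eq-disjoint}) that
\begin{equation} \label{eq-disjoint-star}
B^*_T \cap A^*=\emptyset \mbox{ if } |T|=t-1, \qquad B^*_T \cap \partial A^*=\emptyset \mbox{ if } |T|=t.
\end{equation}

By Lemma \ref{lem-terminal}, there is an element $(b,T) \in B^*$ that is terminal in $P$, and there is an element $y \in A^*$ such that $\bar{y}$ is terminal in $M$. The last $t$ letters of $w(b,T)$ include at least as many ones as zeros. As $t \leq 3$, they include at most one zero, and so
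\begin{equation} \label{eq-T}
|T| \in \{t-1,t\}.
\end{equation}

We claim that $b=y$ or $b \prec y$. Set $\theta=2k-N$, so that $w(b,T)$ has height $\theta$. Since $M$ has rank $N-t$, the word $w(\bar{y})$ has height
$$
(N-t)-2(k+1-t)=t-2-\theta \leq 1-\theta,
$$
where we have again used $t \leq 3$. Suppose that $b \neq y$, and let $i$ be the first index at which they differ. Let $h$ be the height of the first $i-1$ blocks of $w(b,T)$. Then the first $i-1$ blocks of $w(\bar{y})$ have height $-h$. In each of the two words, consider the prefix consisting of these blocks together with the ones of block $i$. Because $(b,T)$ and $\bar{y}$ are terminal, we get
$$
h+b_i \leq \theta \quad \mbox{and} \quad -h+(m_i-y_i) \leq 1-\theta.
$$
Adding these gives $b_i \leq y_i+1-m_i \leq y_i$. So $b_i<y_i$, which proves the claim.

We now consider the two cases in (\ref{eq-T}). If $|T|=t-1$, then $b$ and $y$ have the same rank. Since $A^*$ is an initial segment of its level and contains $y$, it also contains $b$. This contradicts (\ref{eq-disjoint-star}).

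If $|T|=t$, then $|b|=|y|-1$. So $b \neq y$, and we have $b_i<y_i$ with $i$ as above. Let $\ell$ be the last index with $b_\ell<m_\ell$, and note that $\ell \geq i$. Let $a$ be obtained from $b$ by increasing coordinate $\ell$ by one. Then $|a|=|y|$, the vectors $a$ and $y$ agree before coordinate $i$, and $a_i \leq y_i$. If $a_i<y_i$ then $a \prec y$. If $a_i=y_i$ then $\ell=i$, so $a_j=m_j \geq y_j$ for all $j>i$, and the equality of ranks forces $a=y$. Either way $a \in A^*$, and hence $b \in \partial A^*$. This also contradicts (\ref{eq-disjoint-star}).
\end{proof}

\medskip

We can now prove the theorem. Let $\cF=\{F_1,\ldots,F_q\}$, with $t_i=|F_i| \leq 3$. Set $P=\cB_n \times M$ and $V=U(\cF) \times M$, and write $V_r=V \cap P_r$. Let $N$ be the rank of $P$, and set $k=\lceil N/2 \rceil$. Since $V$ is closed upwards in $P$, the upper shadow of a subset of $V_r$ lies in $V_{r+1}$.

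Lower shadows may leave $V$, and to control them we split $V$ into pieces. Say that $(S,x) \in V$ has {\em type} $i$ if $i$ is the least index with $F_i \subseteq S$. For each $i$ we may write
$$
P=M^{(i)} \times \cB_{t_i},
$$
where $\cB_{t_i}$ is formed by the coordinates in $F_i$, and $M^{(i)}$ is the product of chains, of rank $N-t_i$, formed by all the other coordinates. In this notation an element of type $i$ has the form $(a,[t_i])$ with $a \in M^{(i)}$. For $A \subseteq V_r$, let $A^{(i)} \subseteq M^{(i)}_{r-t_i}$ be the set of those $a$ for which $(a,[t_i])$ belongs to $A$ and has type $i$.

If we take an element of type $i$ and decrease a coordinate outside $F_i$, then the result still lies in $V$ and still has type $i$. Elements of different types are distinct, so
\begin{equation} \label{eq-pieces}
|A|=\sum_{i=1}^q |A^{(i)}| \quad \mbox{and} \quad |V \cap \partial A| \geq \sum_{i=1}^q |\partial A^{(i)}|,
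\end{equation}
where $\partial A^{(i)}$ is taken in $M^{(i)}$.

Consider an antichain of maximum size in $V$. Suppose that the least rank occurring in it is $r<k$, and let $X$ be the set of its elements of that rank. Replacing $X$ by $\nabla X$ gives another antichain in $V$. Since $2r<N$, it is no smaller, by (\ref{eq-expand}). By repeating this step we may assume that every element of the antichain has rank at least $k$.

Now suppose that the greatest rank occurring is $r \geq k+2$, and let $X$ be the set of elements of that rank. For every $i$ we have
$$
2(r-t_i)-(N-t_i)=2r-N-t_i \geq 4-t_i>0,
$$
so $|\partial X^{(i)}| \geq |X^{(i)}|$ by (\ref{eq-expand}). By (\ref{eq-pieces}), replacing $X$ by $V \cap \partial X$ gives an antichain in $V$ that is no smaller. So we may assume that our antichain is $B \cup A$, with $B \subseteq V_k$ and $A \subseteq V_{k+1}$.

If $|\nabla B| \geq |B|$ then, because $\nabla B$ and $A$ are disjoint subsets of $V_{k+1}$,
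$$
|B|+|A| \leq |\nabla B|+|A| \leq |V_{k+1}|.
$$

Suppose instead that $|\nabla B|<|B|$. If $|\partial A^{(i)}|<|A^{(i)}|$ for some $i$, then Lemma \ref{lem-key}, applied to $P=M^{(i)} \times \cB_{t_i}$, gives $(b,T) \in B$ and $a \in A^{(i)}$ with $b \leq a$. But then $(b,T)$ lies below the element $(a,[t_i])$ of $A$, which is impossible in an antichain. So $|\partial A^{(i)}| \geq |A^{(i)}|$ for all $i$, and (\ref{eq-pieces}) gives $|V \cap \partial A| \geq |A|$. Because $B$ and $V \cap \partial A$ are disjoint subsets of $V_k$,
$$
|B|+|A| \leq |B|+|V \cap \partial A| \leq |V_k|.
$$
In both cases the antichain is no larger than a level of $V$. This completes the proof of Theorem \ref{thm-product}, and with it the proof of Theorem \ref{thm-main}.

\section{Proof of Theorem \ref{thm-logconcave}} \label{sec-logconcave}

In this section every member of $\cF$ has size $t$. For $S \in U(\cF)$, let $c(S)$ be the number of points $v \in S$ for which $S \setminus \{v\} \notin U(\cF)$. These are exactly the points common to all members of $\cF$ that are contained in $S$. It follows that $0 \leq c(S) \leq t$, and that $c(S') \leq c(S)$ whenever $S \subseteq S'$. For $t \leq r \leq n$, let $c_r$ be the average of $c(S)$ over the $r$th level.

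Fix $r$ with $t \leq r<n$, and consider the pairs $S \subset S'$ in $U(\cF)$ with $|S|=r$ and $|S'|=r+1$. Each $S$ is in $n-r$ of these pairs and each $S'$ is in $r+1-c(S')$ of them, so
\begin{equation} \label{eq-ratio}
(n-r)u_r=(r+1-c_{r+1})u_{r+1}.
\end{equation}
Summing $c(S)$ over the same pairs, in the case $r=k$, gives
$$
(n-k)u_kc_k \geq \sum_{S'} (k+1-c(S'))\,c(S') \geq (k+1-t)\,c_{k+1}u_{k+1},
$$
where $S'$ runs over level $k+1$. Dividing by (\ref{eq-ratio}) and writing $c=c_{k+1}$, we find that $c_k \geq (k+1-t)c/(k+1-c)$, and hence
$$
c-c_k \leq \frac{c(t-c)}{k+1-c}.
$$
The right-hand side is at most $1$, because
$$
c(t+1-c) \leq \frac{(t+1)^2}{4} \leq k+1.
$$
Therefore $k+1-c_{k+1} \geq k-c_k>0$. Using (\ref{eq-ratio}) with $r=k$ and then with $r=k-1$, we obtain
$$
\frac{u_{k+1}}{u_k}=\frac{n-k}{k+1-c_{k+1}} \leq \frac{n-k}{k-c_k}=\frac{n-k}{n-k+1} \cdot \frac{u_k}{u_{k-1}},
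$$
which is the required inequality.

\end{document}
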